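# The Travelling Salesman Problem on Weakly Diluted Lattices: Expansion to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let cities occupy the sites of a square lattice independently with concentration $p=1-q$. The optimal travel distance per city $\bar l$ equals 1 at $q=0$, and the best estimate known near this point has been $\bar l\le 1+O(q^{3/2})$. We prove that $\bar l$ has an asymptotic expansion to all orders in $q$, each coefficient being a finite sum over clusters of vacancies. The expansion begins $\bar l=1+c\,(4q^3+5q^4)+O(q^5)$, with $c=\sqrt2-1$ for the Euclidean metric and $c=1$ for the Manhattan metric. The long-range constraints, that the tour be connected and that its unit steps alternate between the two sublattices, cost less than any power of $q$.

## 1. Introduction

Combinatorial optimization problems with random data resemble disordered systems at zero temperature, with the optimal cost playing the part of the ground state energy. Exact results for this energy are scarce in finite dimensions. The travelling salesman problem (TSP), which asks for the shortest closed tour through a given set of cities, is the standard example. For $N$ random cities in a unit square, the optimal Euclidean distance per city behaves as $\Omega_E/\sqrt N$ [1]. The constant is unknown, and recent work gives $0.6421\le\Omega_E\le0.8810$ [2].

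The lattice version of the TSP [3] interpolates between this problem and a trivial one. Each site of an $n\times n$ square lattice of unit spacing is independently a city with probability $p$, or a vacancy with probability $q=1-p$. Let $T_n$ be the optimal tour length, in the Euclidean or the Manhattan metric, and put

$$\bar l=\lim_{n\to\infty}\frac{\langle T_n\rangle}{pn^2},\qquad \Omega=\bar l\sqrt p .$$

Chakraborti and Chakrabarti [4] studied numerically how $\Omega_E$ and $\Omega_M$ move away from their common value 1 at $p=1$. We determine this departure analytically. We prove that, in each metric, there are constants $a_j$ such that for every $k$

$$p\,\bar l=p+\sum_{j<k}a_jq^j+O(q^k)\qquad(q\to0). \tag{1}$$

The $a_j$ are given by the cluster formula (8) below. We also prove that $a_1=a_2=0$, $a_3=4c$ and $a_4=c$, so that

$$\bar l_E=1+(\sqrt2-1)(4q^3+5q^4)+O(q^5),\qquad \bar l_M=1+4q^3+5q^4+O(q^5). \tag{2}$$

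In section 2 we recall earlier work and the tools we need. In section 3 we define the cost of a finite set of vacancies and bound the total cost of many such sets from above and below. We derive (1) in section 4 and (2) in section 5, and conclude in section 6.

## 2. Some earlier results and methods

The numerical studies of the dilute lattice [4–6] treat a few hundred cities at most. The closest analytical work is that of Dhar, Barma, Chakrabarti and Taraphder [7]. They showed that on the triangular lattice $\bar l$ differs from 1 only at order $q^5$. On the square lattice they described tours by a gas of kinks and antikinks, and obtained $\bar l\le1+O(q^{3/2})$. We know of no later improvement. A lower bound $\bar l-1\ge\text{const}\cdot q^3$ is elementary, since a city with three vacant neighbours needs a step longer than 1. The difficulty is the upper bound.

The square lattice is special because it is bipartite. Colour its sites black and white as on a chessboard. Unit steps alternate in colour, so even a single vacancy acts as a charge which must be compensated elsewhere. The same sublattice imbalance governs dimer packings of diluted lattices [8].

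We transport these charges by a flow, and control it by a dyadic argument of the kind used for random matchings [9] and uniformly spread point sets [10]. Other standard ideas that we use are the description of degree-two subgraphs by flows, the merging of cycles across a lattice square [11, 12], and the patching of tours in blocks [1, 13].

Besides Bernstein's inequality, we quote two results.

*Hamiltonian paths* [14]. In a lattice rectangle with both sides at least 4 and an even number of sites, any two sites of opposite colours are the ends of a path of unit steps visiting every site once.

*Feasible flows* [15]. Consider a finite undirected network with edge capacities, prescribed supplies of either sign at its vertices, and one further vertex acting as an unlimited reservoir. A flow exists if and only if, for each set $U$ of ordinary vertices, the absolute value of the total supply in $U$ is at most the capacity of the edges leaving $U$. A feasible flow problem with integer supplies and integer bounds on the edge flows has an integer solution.

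## 3. Some analytical results for clusters of vacancies

Lengths of steps refer to the chosen metric, while distances between sites or sets refer to the maximum norm. The *excess* of a step is its length minus 1. A step of positive excess is *long*. Its excess is at least $c$, the excess of a diagonal step, and its length is at most four times its excess. A tour through $N$ cities has length $N$ plus its total excess.

Let $S\subset\mathbb Z^2$ be a finite set of vacancies, all other sites being cities. A *cover* of $S$ is a partition of the cities into doubly infinite paths, long steps being allowed. The *cost* $e(S)$ is the least total excess of a cover. Following the rows gives $e(S)\le|S|$. The minimum is attained, since only finitely many values of the excess lie below $|S|$.

A *pattern* in a rectangle $R\supset S$ is a partition of the cities of $R$ into finite paths, each end of which is continued by its own unit step out of $R$, called a *stub*. A path with one site needs two stubs. Closed cycles are not allowed.

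**(A)** *Every pattern extends to a cover with the same excess.*

To see this, cut the complement of $R$ into four quadrants arranged as a pinwheel, each bordering one whole side of $R$. Consider the quadrant above $R$, which extends to the left. Let the stubs enter it in columns $x_1<\dots<x_\nu$, and let $x_{\nu+1}$ be the first column to the right of $R$. The $i$-th path snakes upwards, row by row, through the columns $x_i\le x<x_{i+1}$. What remains is a quadrant, which we fill with nested L-shaped paths. The other three sides are treated in the same way.

### The upper bound

Fix an integer $K$ and put $t=500K^2$. Tile the lattice by $12\times12$ *cells*, each made of nine $4\times4$ *subcells*. The two middle sites on a side of a cell are its *ports*. They have opposite colours.

A *shape* is a finite set up to translation. For each shape $S$ with $|S|\le K$, fix an optimal cover. Let $R$ be the smallest rectangle of cells containing $S$ and the ends of all long steps. The cover restricts to a pattern in $R$. Enlarge $R$ on each side by $12\max(t,\text{perimeter of }R)$ sites. We call the resulting rectangle $O$ the *obstacle* of $S$.

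We extend the pattern to $O$ without new excess, so that all stubs start at ports, with at most one on any cell side. Cut $O\setminus R$ into four rectangles as a pinwheel, and consider the one above $R$, with $x_1,\dots,x_{\nu+1}$ as before. Divide it into $\nu$ horizontal bands, all but the last of height 12. The $i$-th path snakes through the first $i-1$ bands in the columns $x_i\le x<x_{i+1}$. It then covers the part $x<x_{i+1}$ of the $i$-th band by a Hamiltonian path, ending at a port of the appropriate colour on the left side of $O$. If $\nu=0$, we use one Hamiltonian path between two ports of opposite colours, in different cells on that side.

The *charge* $Q(S)$ is the number of stubs leaving $O$ from black sites minus the number leaving from white sites. Counting degrees on the two sublattices gives

$$Q(S)=2(v_w-v_b)-2(m_{bb}-m_{ww}). \tag{3}$$

Here $v_w,v_b$ count the white and black vacancies, and $m_{bb},m_{ww}$ count the steps joining two black or two white sites. Such steps are long, so $|Q(S)|\le 2|S|+2|S|/c\le7|S|$. By (3), $Q(S)$ changes sign when $S$ is translated by one lattice spacing.

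For a set $W$ of cells, let $|\partial W|$ be the number of cell sides on its boundary. Surround $O$ by $2|\partial O|$ concentric rings of cells. Let $R_j$ be the bounding rectangle of $S$ enlarged by $j$ sites on each side. The *halo* of $S$ is the set of sites within distance $h(S)$ of $S$. We choose $h(S)$, depending only on the shape, so large that the halo always contains $O$, its rings and $R_{8K+1}$.

Any set of at most $K$ vacancies can now be divided into *groups* with disjoint halos. Start from single vacancies and repeatedly merge two groups whose halos meet, following a fixed translation invariant rule. By induction on their size, only finitely many shapes of groups can arise. Choose $r=r(K)$ larger than twice the largest $h$ among them.

Link two vacancies if their distance is at most $r$, and call the connected components *clusters*. A cluster is *small* if it has at most $K$ vacancies. We divide each small cluster into groups as above. The halos of all these groups are then disjoint, and each contains no vacancy outside its own group.

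Let $\Lambda$ be a square of $2^J\times2^J$ cells whose vacancies consist of such groups, with all halos inside $\Lambda$. Spread the charge of each group evenly over the cells of its obstacle, and let $\rho(W)$ be the charge in a set $W$ of cells. For $s=1,2,4,\dots,2^J$, put

$$\Delta_s=\max_D|\rho(D)|/s,$$

where $D$ runs over the dyadic subsquares of $\Lambda$ with $s$ cells on a side.

**(B)** *If $\sum_s\Delta_s\le1/8$, then $\Lambda$ has a pattern whose excess is the sum of the costs of the groups.*

The proof has three steps.

*Step 1: the charge in a set is at most half its perimeter.* Let $u$ be the indicator function of a set $W$ of cells of $\Lambda$. Write $u_D$ for its mean over $D$, and $D^*$ for the dyadic parent of $D$. Telescoping gives

$$\rho(W)=\rho(\Lambda)u_\Lambda+\sum_{D\ne\Lambda}\rho(D)(u_D-u_{D^*}).$$

Let $D$ have side $s$, and let $b(D^*)$ count the boundary sides of $W$ in the interior of $D^*$. Comparing each cell with its translates by $s$ along rows and columns shows that the means over any two children of $D^*$ differ by at most $b(D^*)/s$. Hence $|u_D-u_{D^*}|\le b(D^*)/s$, and the squares of side $s$ contribute at most $4\Delta_s|\partial W|$. Also $u_\Lambda\le|\partial W|/2^J$, since every row meeting $W$ contains a boundary side. Therefore

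$$|\rho(W)|\le4|\partial W|\sum_s\Delta_s\le\tfrac12|\partial W|. \tag{4}$$

*Step 2: the stubs can be routed.* Call the cells outside the obstacles *free*. They form a network, with capacity 1 across each side between two free cells, or between a free cell and the exterior of $\Lambda$. The exterior is the reservoir. A stub leaving an obstacle supplies $+1$ to the adjacent free cell if it starts at a black site, and $-1$ otherwise. For a set $U$ of free cells, let $\sigma(U)$ be its supply and $b(U)$ the capacity leaving it. We must show that $|\sigma(U)|\le b(U)$.

Suppose some ring of an obstacle lies wholly inside or wholly outside $U$. Give all free cells within that ring the same status as the ring. If this changes the status of the cells receiving $j$ stubs, then $\sigma$ changes by at most $j$. Each of the $j$ straight rays from these cells to the ring loses a boundary side, and no boundary side is created. So $b-|\sigma|$ does not increase, and we may assume that this change has been made wherever possible.

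Call the remaining obstacles *mixed*, and let $Z$ be the sum of their perimeters $|\partial O|$. Every ring of a mixed obstacle contains at least two boundary sides of $U$, so $Z\le b(U)/4$. Form $W$ by adding to $U$ the obstacles whose first ring lies in $U$. Then $|\partial W|\le b(U)+Z$ and $|\sigma(U)-\rho(W)|\le Z$. By (4),

$$|\sigma(U)|\le\tfrac12\,(b(U)+Z)+Z\le\tfrac78\,b(U).$$

An integer flow therefore exists.

*Step 3: the flow gives a pattern.* Counting the stubs, each free cell has 0, 2 or 4 sides carrying one unit of flow, half of them inwards. We lead each unit along a chain of subcells, between the middle subcells of two sides. A single unit goes through the centre. With two units, the sides can be split into two adjacent pairs, each with one entry and one exit, and the two chains go round opposite corners.

Wherever a unit passes from one subcell to the next, we put a unit step from the black middle site on their common side to the white site facing it. This agrees with the stubs of the obstacles. Each subcell of a chain is entered at a white site and left at a black one, and we join the two by a Hamiltonian path. Each unused free subcell receives a Hamiltonian cycle. Every city now has degree two, counting stubs out of $\Lambda$, and all long steps belong to the obstacles.

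It remains to remove cycles. Every component meets a free subcell, each free subcell lies in one component, and the free subcells form a connected set. So if there is a cycle and some other component, there are two adjacent free subcells of which exactly one lies on that cycle.

A corner of a subcell is never an end of its Hamiltonian path, so both steps at the corner inside the subcell were used. The two subcells thus contain facing parallel steps at an end of their common side. Replacing these by the other two sides of their unit square merges the cycle into the other component. Each common side is used at most once, so the required steps are always still present. We repeat this as long as possible. If a single cycle is left, we open it at a corner of $\Lambda$ and add two stubs. This proves (B).

The small scales in (B) are harmless. If each dyadic square of side $s$ meets at most $K$ obstacles, then $\Delta_s\le7K\min(s/t^2,K/s)$, because an obstacle has at least $t^2$ cells. Summing over all such $s$ gives

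$$\sum_{\text{such }s}\Delta_s\le28K^2/t<1/16. \tag{5}$$

### The lower bound

Take any cover, or any closed tour in a square containing the halo of a group $S$. Assign half the excess of each step to each of its ends.

**(C)** *The halo of $S$ receives at least $e(S)$.*

Suppose it receives less. As $e(S)\le K$, the long steps with an end in the halo have total excess below $2K$, and so total length below $8K$. A step of length $\ell$ leaves at most $\ell$ of the nested rectangles $R_0,\dots,R_{8K}$. Hence one of these rectangles is left by no long step. There are cities outside it, so the restriction to it contains no cycle. The restriction is thus a pattern of excess less than $e(S)$, contradicting (A).

Now let $V$ be any set of at most $K$ vacancies. Apply (B) and (5) in a very large square, and then (A). Together with (C), this gives

$$e(V)=\sum_{\text{groups }S\text{ of }V}e(S). \tag{6}$$

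In particular, $e(S'\cup S'')=e(S')+e(S'')$ whenever $|S'|+|S''|\le K$ and the two sets are more than $r$ apart.

## 4. The TSP on weakly diluted lattices

We first note that the limit defining $\bar l$ exists. Tours in $L\times L$ blocks can be joined along the block boundaries at a cost $O(L)$ per block. Hence

$$\limsup_n\langle T_n\rangle/n^2\le\langle T_L\rangle/L^2+O(1/L), \tag{7}$$

uniformly in $p$, and letting $L\to\infty$ gives the limit.

With $e(\emptyset)=0$, define

$$\hat e(S)=\sum_{S'\subset S}(-1)^{|S|-|S'|}e(S'),\qquad a_j=\sum_{\text{shapes with }|S|=j}\hat e(S). \tag{8}$$

By the additivity just proved, $\hat e(S)=0$ if $|S|\le K$ and $S$ consists of more than one cluster. So each $a_j$ is a finite sum.

Fix $k$ and take $K=6k$. From now on, constants may depend on $k$. Dilute the whole of $\mathbb Z^2$ at random, attach each small cluster to its lexicographically first site, and let $\mu$ be the mean cost of small clusters per site.

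The cost of a cluster is the sum of $\hat e$ over its subsets. A given set $S$ with $\hat e(S)\neq0$ and $|S|\le K$ is vacant with probability $q^{|S|}$. The probability that it is vacant and its cluster is not small is $O(q^{K+1})$, since this requires $K+1-|S|$ further vacancies within a bounded distance. Therefore

$$\mu=\sum_{j\le K}a_jq^j+O(q^{K+1}). \tag{9}$$

**Upper bound.** Take a square $\Lambda$ of cells, of side $L=12\cdot2^J$ with $q^{-k}\le L<2q^{-k}$, and put $m=q^{-1/4}$. Let $\xi_x$ be the total charge of the small cluster attached to $x$, or zero if there is none. Call $\Lambda$ *good* if both of the following hold.

1. No square of side $3m$ meeting $\Lambda$ contains more than $K$ vacancies.
2. Every dyadic subsquare $D$ whose side is $d\ge m$ sites has $|\sum_{x\in D}\xi_x|\le q^{1/8}d$.

The first condition fails with probability $O(L^2(m^2q)^{K+1})=O(q^k)$.

For the second, the $\xi_x$ are bounded, have variance $O(q)$, and depend only on the sites within distance $(K+1)r$ of $x$. Their means alternate in sign by (3), so the sum over $D$ has mean zero. Split $D$ into a bounded number of sublattices on which the $\xi_x$ are independent, and apply Bernstein's inequality to the centred variables on each. With $\lambda=q^{1/8}d\ge q^{-1/8}$, the failure probability for $D$ is at most

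$$C\exp\!\left(-\frac{\lambda^2}{C(qd^2+\lambda)}\right)\le C\exp(-q^{-1/8}/C').$$

There are at most $L^2$ squares $D$. So $\Lambda$ is good with probability $1-O(q^k)$.

Let $\Lambda$ be good and $q$ small. All clusters meeting $\Lambda$ are then small. Keep those whose $r$-neighbourhood lies in $\Lambda$, and treat the other $O(L)$ vacancies of $\Lambda$ as cities.

A dyadic square of side less than $m$ sites meets at most $K$ obstacles, so (5) applies to these scales. For a square $D$ of side $d\ge m$ sites, $\rho(D)$ and $\sum_{x\in D}\xi_x$ differ only through clusters within a bounded distance of the boundary of $D$. By the first condition there are $O(d/m)$ of these. Each of the $O(\log(1/q))$ larger scales therefore has $\Delta_s=O(q^{1/8})$, and (B) applies.

Add the boundary cycle of $\Lambda$ to the resulting paths, omitting their stubs. All vertices of odd degree lie on this cycle, so doubling suitable arcs of it gives a connected Eulerian graph. Traverse this graph, skipping vacancies and repeated sites. The length of the tour is at most the number of cities, plus the costs of the kept clusters, plus $O(L)$. If $\Lambda$ is not good, we use $T_L\le L^2$. By (7),

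$$p\,\bar l\le p+\mu+O(q^k).$$

**Lower bound.** In an $n\times n$ square, apply (C) and (6) to all small clusters whose $r$-neighbourhood lies in the square. The halos are disjoint, so $\langle T_n\rangle\ge(p+\mu)n^2-O(n)$. Thus $p\,\bar l\ge p+\mu$.

The two bounds and (9) prove (1).

## 5. The first two coefficients

We now find $e(S)$ for all sets of four vacancies. Call three neighbours of a common site a *triad*, and that site its *centre*. There are four shapes of triad.

The table lists four exceptional sets without a triad, and the number of shapes each gives under rotations and reflections. We write $xy$ for the site $(x,y)$, a dash for a unit step and $\sim$ for a diagonal step.

| Type | Vacancies | Shapes | Pattern in the bounding rectangle |
|---|---|---|---|
| I | 00, 20, 02, 22 | 1 | 10∼01; 12–11–21 |
| II | 00, 20, 02, 31 | 8 | 10∼01; 30; 12–11–21–22–32 |
| III | 00, 40, 11, 31 | 4 | 21∼30; 10–20; 01; 41 |
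| IV | 10, 01, 32, 23 | 2 | 20–21–11∼22–12–02; 00; 33; 30–31; 03–13 |

In types I and II the city 11, and in type III the city 20, has three neighbours which each have only two neighbouring cities. Unit steps alone would give it degree three. In type IV, the cities 11 and 22 force the closed square 11–21–22–12. So all four types have positive cost, and the listed patterns show that it equals $c$.

We next prove that *every other set $S$ of four vacancies without a triad has cost zero*. Let $R$ be its bounding rectangle.

### Narrow sets

We first look for a set $F$ of unit steps and stubs giving degree 2 to each city of $R$ and degree 0 to each vacancy. Let a lattice edge carry flow $+\frac12$ from black to white if it is in $F$, and $-\frac12$ otherwise. Cities then have supply 0, and vacancies have supply $\pm2$ according to colour. The flow theorem gives a fractional solution, and adding $\frac12$ to each edge variable makes the integrality statement applicable.

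So $F$ exists unless some $U\subset R$ has fewer than $4j$ boundary edges, where $j$ is the absolute difference between its numbers of black and white vacancies. We may take $U$ connected. Its bounding rectangle, of size $\alpha\times\beta$, then has $\alpha+\beta<2j$ and contains at least $j$ vacancies of one colour.

This is impossible for $j\le2$, and for $j=3$ it gives a triad. For $j=4$, the set $S$ lies in one colour class of a $4\times3$ or $5\times2$ rectangle, up to rotation.

- In the first case the class is $\{00,20,02,22,11,31\}$, up to reflection. Any four of these sites including 11 contain a triad. Omitting 11 and one site of the triad $\{20,22,31\}$ gives type I or II.
- In the second case the class is a zigzag of five sites. Avoiding a triad means omitting the middle one, which gives type III.

Hence $F$ exists for our $S$. A cycle of $F$ inside $R$ that touches the boundary of $R$ has a step along the boundary, and we open it by replacing this step with two stubs. If $R$ has a side of at most 3 sites, there are no other cycles, and $e(S)=0$ by (A).

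The same conclusion holds if *$R$ is $4\times4$ and has a vacant corner*. The only interior cycle possible is the central square, so suppose that it occurs. Some side of $R$ has two cities as its middle sites. Open the square along the step facing them and lead its ends out through these two cities. Use each remaining arc of boundary cities as a path. An arc consisting of one non-corner site cannot occur, since it would have had degree at most 1 in $F$. So all arcs can be given stubs.

### Covers built row by row

For wider sets we cut the cities of each row into horizontal intervals, and continue each end of an interval by a vertical unit step, or *strand*. An interval of one site needs one strand up and one down. We work away from a starting row, using the following rule. The strands move diagonally, much like the kinks of [7].

Suppose finitely many strands enter a row with at most one vacancy, and none hits the vacancy. Let $v$ be the column of the vacancy. If the row is *full*, that is, has no vacancy, let $v$ be any half-integer or $\pm\infty$. Cut the row beside each entering strand, on the side away from $v$, and continue all remaining ends forwards. Each strand then moves one column away from $v$, and a vacancy emits two new strands at $v\pm1$.

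We normally take $v=\pm\infty$ in full rows, and this continues the cover indefinitely past the last vacancy. If a single vacancy in column $x$ is preceded by a full row, we can always *dodge* it by taking $v=x+\frac12$ in that row.

Call an interval an *arch* if both its ends go down, and a *cup* if both go up. Every cycle has an arch in its top row and a cup in its bottom row. Working upwards, the rule makes no cups, and makes an arch only when dodging. Working downwards, the roles are reversed.

### Wide sets

Let both sides of $R$ be at least 4. Let the rows of the vacancies be $y_1\le\dots\le y_4$, and their columns, sorted separately, $x_1\le\dots\le x_4$.

Suppose first that $y_2=y_3$, and start from this row.

- If it has three vacancies, the fourth is at least three rows away, say below. Send all ends up, except for the second strands of one-site intervals, and dodge the fourth vacancy. There are no arches.
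- If it has two, there is one vacancy on each side, and one of these, say the upper, can be dodged. Send the half-lines up, and give the finite interval, if any, one end each way. The downward end can be chosen to miss the lower vacancy, since $S$ has no triad. We dodge that vacancy too if it is not in the next row. A cycle would have to cross the starting row twice, which is impossible with only one finite interval.

The case $x_2=x_3$ is symmetric. So assume $y_2<y_3$ and $x_2<x_3$, and divide $S$ into an upper and a lower pair. Call a pair *tight* if its sites are diagonal neighbours, or are two apart in one row.

A pair that is not tight can be passed when no strand enters, or when one strand enters strictly to one side of both its columns. If the pair lies in one row, the interval between its sites is empty or has at least two sites. It sends both ends forwards, and no dodging is needed. Otherwise the second vacancy is either dodged or lies in the next row, where it is not hit. Neither case makes a cycle. In particular, if neither pair is tight, the two half-planes can be covered separately.

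If the upper pair is tight, we start from row $y_3$. One strand must go down, either from the site between the pair or from the site beneath its upper member. All other ends go up, and the rule covers the higher rows without arches. A tight lower pair is treated symmetrically. Two arrangements remain.

*The pairs lie in opposite quadrants.* Say the upper pair is on the right. If only one pair is tight, its strand can be kept to one side of the other pair, which is then passed. The same argument applies with rows and columns exchanged. So we may assume that both pairs are tight in both senses, that is, diagonal.

If no full row or column separates them, $R$ is $4\times4$, and either it has a vacant corner or $S$ is of type IV. Otherwise we may assume that a full column separates them. The strand going up from the lower pair is then at least two columns to the left of the upper pair, and symmetrically for the strand going down.

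In each full row between the pairs, join the two entering strands by an interval, and send the left half-line up and the right half-line down. In row $y_3$, cut the left half-line beside the entering strand, choosing the side so that the new finite interval has one end up and one down. The new upward strand misses the vacancy in row $y_4$. Treat row $y_2$ symmetrically. There are no arches.

*There is one vacancy in each quadrant.* After reflections, we may assume that the upper pair is tight, and that the left pair is tight with rows and columns exchanged. Put the upper left vacancy at $(0,0)$. As there is no triad, the upper right one is $(2,0)$ or $(1,1)$, and the lower left one is $(0,-2)$ or $(-1,-1)$. The last vacancy $(x,y)$ has $x\ge1$ and $y\le-1$. Starting from row 0, one strand goes down in column 1.

- If $(-1,-1)$ is vacant, then $y\le-2$ because $R$ has height at least 4. Strands leave row $-1$ in columns $-2,0,2$. The last vacancy is missed or dodged unless it is $(2,-2)$. Exchanging rows and columns deals with the case where $(1,1)$ is vacant.
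- If $(2,0)$ and $(0,-2)$ are vacant, then $x\ge3$ and $y\le-3$. Move the strand to column 2 in row $-1$. Strands leave row $-2$ in columns $-1,1,3$. The last vacancy is missed or dodged unless it is $(3,-3)$.

These covers have no arches. In both exceptions, $R$ is $4\times4$ with a vacant corner. This completes the proof for sets without a triad.

### Sets containing a triad

Take the triad $\{(-1,0),(1,0),(0,1)\}$, with centre $z=(0,0)$, and let $w$ be the fourth vacancy.

If $w=z$, the only cities in the bounding rectangle are two corners, so $e=0$. If $w=(0,-1)$, both steps at $z$ are long. The path $(-1,-1)\sim z\sim(1,1)$ and the two other corners form a pattern, so $e=2c$.

In all other cases at least one step at $z$ is long. The following constructions show that $e=c$.

- For $w=(2,1)$, use the pattern consisting of $z\sim(1,1)$ and the two occupied corners. For $w=(1,2)$, use $z\sim(1,1)$ and the path $(-1,1)$–$(-1,2)$–$(0,2)$. The mirror images are the same.
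- For any other $w$ above row 0, the pair $\{(0,1),w\}$ is not tight, and we cover the rows above row 0 separately. Join $z$ to $(0,-1)$ and $(1,-1)$, send both half-lines of row 0 down, and continue by the rule. There are no cups in the lower part.
- For $w$ in or below row 0, join $z$ to $(0,-1)$ and $(1,1)$. Send the other ends in row 0 up, except for the second strand of a one-site interval. The rule now applies in both directions, dodging $w$ if necessary, and makes no arches.

### The count

Adding distant vacancies and using additivity, we see that a set of at most three vacancies has cost $c$ if it is a triad, and zero otherwise. Hence $a_1=a_2=0$ and $a_3=4c$.

For four vacancies, $\hat e(S)$ is $e(S)$ minus $c$ times the number of triads in $S$. In the coordinates above, there is a second triad only for $w=(\pm2,1)$, $(\pm1,2)$ or $(0,-1)$. The first four choices give exactly two triads, and so account for $4\cdot4/2=8$ shapes. The nonzero contributions are as follows.

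| Set | Shapes | $\hat e$ |
|---|---|---|
| Types I–IV | 15 | $c$ |
| A triad and its centre | 4 | $-c$ |
| Exactly two triads | 8 | $-c$ |
| All four neighbours of a site | 1 | $-2c$ |

Thus $a_4=(15-4-8-2)c=c$. Dividing (1) by $p=1-q$ gives (2).

## 6. Conclusions

Near full occupation, the optimal travel distance per city on the square lattice is determined to every order in $q$ by finite clusters of vacancies. The true order of $\bar l-1$ is $q^3$, against the earlier bound $O(q^{3/2})$. For the quantities studied in [4], equation (2) gives

$$\Omega=1-\frac q2-\frac{q^2}8+\Big(4c-\frac1{16}\Big)q^3+\Big(3c-\frac5{128}\Big)q^4+O(q^5),$$

$$\frac{\Omega_M}{\Omega_E}=1+(2-\sqrt2)(4q^3+5q^4)+O(q^5).$$

The two metrics therefore first differ at third order.

The proof is constructive. For fixed $k$, it uses a finite table of local patterns and one flow computation in each block of side about $q^{-k}$. It gives tours whose mean length per city is within $O(q^k)$ of the optimum, in a time per site polynomial in $1/q$.

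We have not shown that the series converges, and our method does not improve the bounds in the continuum limit. It also leaves open where finding the *exact* optimum becomes hard, a crossover placed tentatively at $p<1$ in [4] and at $p=1$ in [6]. It does show that any such hardness near $p=1$ concerns a part of the length per city that is smaller than every power of $1-p$.
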